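# Exact Causes of Complexity in Hedonic Games

Claude

*Autonomous unpublished manuscript*

## Abstract

Peters and Elkind showed that deciding whether a hedonic game has a stable outcome is NP-hard whenever agents can rank pairs freely and are sufficiently averse to enemies. We determine exactly what such hypotheses imply for all seven stability concepts in their framework. Under weaker assumptions than theirs, the problem is $\Sigma_2^p$-complete for strong Nash stability, coNP-hard for strict strong Nash stability, and NP-hard for the core and for strong individual stability. Each conclusion is tight, and none of the remaining aversion conditions can be dropped. We also locate the point at which aversion becomes too mild. For the core, it suffices that an agent with two friends objects to $n^{1/2-\varepsilon}$ enemies, and the exponent $1/2$ is optimal.

## 1 Introduction

In a hedonic game, agents split into coalitions, and each agent cares only about the membership of her own coalition [Drèze and Greenberg, 1980; Banerjee et al., 2001]. Stable outcomes need not exist, and recognizing the games that have one is hard under most representations.

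Peters and Elkind [2015] gave a common explanation. Suppose that agents can rank their friends arbitrarily. Suppose also that they dislike coalitions containing enemies and at most one friend, and coalitions containing two friends and at least $b=2$ enemies. Their main theorem says that the existence problem is then NP-hard for the core (CR), strong individual stability (SIS) and strong Nash stability (SNS). They proved a companion result for Nash and individual stability (NS, IS). For the strict core (SCR) and strict strong Nash stability (SSNS), they added assumptions about triangles of friends. They asked whether their framework can yield $\Sigma_2^p$-hardness, and whether it extends to verifying a given outcome.

In this paper we find the exact consequences of ranking pairs and avoiding enemies; see Table 1. For SNS, both questions have a positive answer with no additional hypothesis. For CR and SIS, NP-hardness is the most that follows, but it follows from much weaker assumptions.

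| | CR, SIS | SNS | SSNS | SCR | NS, IS |
|---|---|---|---|---|---|
| Peters and Elkind | NP-hard | NP-hard | – | – | NP-complete |
| their value of $b$ | 2 | 2 | – | – | 5 |
| tight conclusion | NP-hard | $\Sigma_2^p$-complete | coNP-hard | no hardness | NP-complete |
| form of toxicity needed | weak | weak | weak | – | strict |
| critical exponent of $b$ | 1/2 | 1/2 | 1 | – | 1 |

*Table 1: Consequences of consistency on pairs and toxicity. Critical exponent $c$ means that hardness follows for $b=O(n^{c-\varepsilon})$, but fails for some $b=O(n^c)$.*

Existence of core or strict core outcomes is known to be $\Sigma_2^p$-complete for several specific classes [Woeginger, 2013; Peters, 2017; Ohta et al., 2017; Aziz et al., 2019]. Those proofs need agents who like some large coalitions, whereas ours applies even to roommate games. The meta-theorems of Zech and Bullinger [2025] concern convergence of dynamics.

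Our deviations are cyclic exchanges of partners, as in work on exchange stability [Alcalde, 1995; Cechlárová and Manlove, 2005; Irving, 2008; Chen et al., 2021]. The existence problems studied there lie in NP. The difference is that an exchange cycle in our sense cannot move both members of a pair. This lets us adapt the hardness proof of Gabow et al. [1976] for paths with forbidden pairs.

## 2 Preliminaries

A *hedonic game* consists of a set $N$ of $n$ agents and, for each $i\in N$, a weak order $\succeq_i$ on the coalitions containing $i$. All classes of games are *polynomially representable*: games have encodings of size polynomial in $n$, which list the agents and allow coalitions to be compared in polynomial time. For a partition $\pi$, let $\pi(i)$ be the coalition of $i$. The partition is *individually rational* (IR) if $\pi(i)\succeq_i\{i\}$ for all $i$.

A partition is NS if no agent gains by joining another, possibly empty, coalition. It is IS if no such move leaves all the joined agents weakly better off. A nonempty coalition *CR-blocks* $\pi$ if all its members strictly prefer it to $\pi$. It *SCR-blocks* $\pi$ if all weakly prefer it and one does so strictly.

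The other concepts are due to Karakaya [2011] and Aziz and Brandl [2012]. A nonempty set $H$ of *deviators* can *reach* $\pi'$ from $\pi$ if the two partitions induce the same partition of $N\setminus H$. In this case $H$

- *SSNS-blocks* $\pi$ if all deviators are weakly better off in $\pi'$ and one is strictly better off;
- *SNS-blocks* $\pi$ if all deviators are strictly better off;
- *SIS-blocks* $\pi$ if all deviators are strictly better off and everyone sharing a coalition of $\pi'$ with a deviator is weakly better off.

A partition is $\alpha$-stable if it is not $\alpha$-blocked. We have SSNS $\Rightarrow$ SNS $\Rightarrow$ SIS $\Rightarrow$ CR and SSNS $\Rightarrow$ SCR. The problem *$\alpha$-existence for $\mathcal C$* asks whether a given game in $\mathcal C$ has an $\alpha$-stable partition. It lies in $\Sigma_2^p$, and in NP for NS and IS.

## 3 Properties of Preferences

Let each agent $i$ have a weak order $\ge_i$ on $N$ in which nobody else is tied with $i$. The agents above $i$ are her *friends*, and those below are her *enemies*. A *profile* is a collection of such orders in which friendship is mutual and everyone has at most three friends. It is *strict* if it has no ties. We write $\Gamma$ for its friendship graph.

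Peters and Elkind formally allow an agent to tie a friend with herself, although their reductions never use this. Excluding such ties weakens the hypotheses of our hardness results. Our converse results refer to this convention.

A *pair* is a coalition of two friends. A game may have the following properties with respect to a profile. Here $a\ge0$ and $b\ge1$, and $b$ may depend on $n$.

*Consistent on pairs.* If each of $j,k$ is $i$ or a friend of $i$, then $\{i,j\}\succeq_i\{i,k\}$ iff $j\ge_i k$.

*$\{a\text{-}b\}$-toxic.* If $S\ni i$ contains exactly $a$ friends and at least $b$ enemies of $i$, then $\{i\}\succeq_i S$.

*Strictly $\{a\text{-}b\}$-toxic.* For such $S$, we have $\{i\}\succ_i S$.

*Weakly $\{a\text{-}b\}$-toxic.* For such $S$, we have $\{i,j\}\succ_i S$ for every friend $j$ of $i$.

We list several conditions within one pair of braces. A class *realizes* a set of toxicity conditions if a polynomial-time algorithm maps each profile to a game in the class that is consistent on pairs and satisfies the conditions.

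The *roommate game* of a profile is consistent on pairs and ranks every coalition other than a pair or singleton strictly below being alone. Roommate games realize all toxicity conditions.

## 4 Hardness Results and Their Limits

Fix $\varepsilon>0$. Our main theorem uses only weak toxicity, so it allows agents to prefer any company to being alone.

**Theorem 1.** *Suppose $\mathcal C$ realizes weak $\{0\text{-}1,1\text{-}1,2\text{-}b\}$-toxicity.*

*(a) If $b=O(n^{1/2-\varepsilon})$, then CR- and SIS-existence for $\mathcal C$ are NP-hard.*

*(b) If $b=O(n^{1/2-\varepsilon})$, then SNS-existence for $\mathcal C$ is $\Sigma_2^p$-complete.*

*(c) If $b=O(n^{1-\varepsilon})$, then SSNS-existence for $\mathcal C$ is coNP-hard.*

Peters and Elkind take $b=2$. They also assume $\{0\text{-}1\}$-toxicity, and for SNS they assume $\{1\text{-}1\}$-toxicity as well.

**Remark 1.** Suppose the hypothesis of (b) holds only for strict profiles. Then SNS- and SSNS-existence are still coNP-hard, and verifying either kind of stability is coNP-complete.

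For individual deviations, strict toxicity takes the place of weak toxicity.

**Theorem 2.** *If $\mathcal C$ realizes strict $\{0\text{-}1,1\text{-}1,2\text{-}b\}$-toxicity on strict profiles, where $b=O(n^{1-\varepsilon})$, then NS- and IS-existence for $\mathcal C$ are NP-complete.*

Further toxicity conditions cannot strengthen these conclusions, because of the following upper bounds.

**Theorem 3.** *For roommate games, CR- and SIS-existence are in NP, and SSNS-existence is in coNP. For strict profiles, SNS-existence is also in coNP.*

The SCR-stable partitions of a roommate game are its strongly stable matchings. One can find such a matching, or report that none exists, in polynomial time [Scott, 2005; Kunysz, 2016]. Thus toxicity implies no hardness for SCR.

Next, all three conditions are needed.

**Theorem 4.** *Let $\mathcal T$ be a set of toxicity conditions with constant parameters.*

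*(a) Suppose $\mathcal T$ contains no $\{0\text{-}1\}$ condition, or no $\{1\text{-}1\}$ condition, or no $\{2\text{-}b\}$ condition for any $b$. Then some class realizing $\mathcal T$ has CR-, SIS-, SNS- and SSNS-existence in P.*

*(b) Suppose $\mathcal T$ contains no strict condition of one of these three kinds. Then some class realizing $\mathcal T$ has NS- and IS-existence in P.*

Assuming $\mathrm P\ne\mathrm{NP}$, these results decide for every such $\mathcal T$ and each of the seven concepts whether $\mathcal T$ forces hardness. Since $\{2\text{-}n\}$-toxicity is vacuous, they also show that the exponent $1$ in Theorems 1(c) and 2 is optimal. So is the exponent $1/2$.

**Theorem 5.** *Let $\alpha\in\{\mathrm{CR},\mathrm{SIS},\mathrm{SNS}\}$ and $b=56\lceil\sqrt n\,\rceil$. Some class with $\alpha$-existence in P realizes strict $\{0\text{-}1\}$-toxicity, $\{1\text{-}1\}$-toxicity, and strict $\{a\text{-}b\}$-toxicity for all $a$.*

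## 5 The Reductions

We prove Theorem 1(a), (b) and Remark 1 here. The other proofs are in Appendices A–E.

A *matching* $M$ is a set of disjoint pairs. We view it as a partition in which the other agents are *single*, and write $M(i)$ for the partner of $i$, or for $i$ if she is single. In a partition $\pi$, agent $i$ *wants* her friend $j$ if $\{i,j\}\succ_i\pi(i)$. A matching is *stable* if no two friends want each other. In a stable matching nobody wants a single agent, so anyone's unique first choice is matched.

An *exchange cycle* of $M$ is a cycle $v_1u_1v_2u_2\dots v_ku_k$ in $\Gamma$, with distinct vertices, such that $u_tv_t\in M$ and $u_t$ wants $v_{t+1}$ (indices modulo $k$). Its *movers* $u_t$ SNS-block every partition containing these pairs.

**Lemma 1.** *Let $M$ be a stable matching in a game consistent on pairs. Suppose $H$ SSNS-blocks $M$ and every deviator ends in a pair or alone. If all deviators gain strictly, or the profile is strict, then part of the deviation follows an exchange cycle.*

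*Proof.* Let $U$ be the set of deviators who gain strictly. Let $u\in U$ have new partner $v$. Then $v$ is matched in $M$ and does not want $u$. Under either hypothesis, $v\notin H$. As $M(v)$ has been separated from $v$, she is a deviator whose coalition has changed, so $M(v)\in U$. The map $u\mapsto M(v)$ permutes $U$, and any of its cycles gives an exchange cycle. ∎

### From matchings to weakly toxic games

Consider a game that is consistent on pairs and weakly $\{0\text{-}1,1\text{-}1,2\text{-}b\}$-toxic. An agent in coalition $S$ is

- *paired* if $S$ is a pair;
- *wild* if she has three friends in $S$, or has two friends in $S$ and $|S|\le b+2$;
- *unhappy* otherwise.

An unhappy agent wants all her friends. The hypotheses say nothing about wild agents, so our constructions must control them.

Let $g\ge\max(9,b+3)$. A profile is *$g$-sparse* if its girth is at least $g$, and any two agents with three friends are adjacent or at distance at least $g$. Every path on three vertices then contains an agent with at most two friends.

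To *guard* a $g$-sparse profile, attach a new path $a_1,\dots,a_{2g}$ to each agent $v$ with at most two friends. The *guarded* agent $v=a_0$ ranks $a_1$ last among her friends, and each $a_t$ ranks $a_{t-1}$ first.

**Lemma 2.** *Suppose the profile is $g$-sparse, or is obtained by guarding a $g$-sparse profile. If $H$ SSNS-blocks a perfect matching $M$, then every deviator ends in a pair.*

*Proof.* No deviator ends unhappy. Suppose one ends wild in a coalition $S$. The set $S\setminus H$ lies within one pair of $M$, and it includes everyone with at most one friend in $S$. A tree with at least three vertices has two nonadjacent leaves. Hence the wild agent's component in $\Gamma[S]$ contains a cycle.

It follows that $|S|\ge b+3$, so every deviator in $S$ has three friends in $S$. The cycle contains three agents with at most two friends in the sparse profile. Each is either a non-deviator, or has her guard $a_1$ in $S\setminus H$. Thus $|S\setminus H|\ge3$, a contradiction. ∎

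**Lemma 3.** *Let $P$ be $g$-sparse, and let $G$ be a game as above for the guarded profile.*

*(i) If $P$ has a perfect stable matching without exchange cycles, then adding all pairs $a_{2t-1}a_{2t}$ gives an SNS partition of $G$. It is SSNS if $P$ is strict.*

*(ii) If $\pi$ is CR-stable in $G$, then its pairs of original agents form a stable matching of $P$. If $\pi$ is SNS, this matching has no exchange cycle.*

*Proof.* (i) The extended matching is stable, and guards lie on no cycle. Apply Lemmas 2 and 1.

(ii) We first show that every guard $a_1$ is paired. Otherwise let $t$ be maximal with $a_1,\dots,a_t\in\pi(a_1)$. If $t=2g$, then $a_1$ and $a_2$ are unhappy and block. If $t<2g$, then $a_t$ is unhappy, while $a_{t+1}$ is unhappy or paired with $a_{t+2}$. So $a_t$ and $a_{t+1}$ block.

Consequently no guarded agent is unhappy, for she would block with her guard.

Suppose an original agent is wild in $S\in\pi$, and let $T$ be her component in $\Gamma[S]$. No guard $a_1$ lies in $S$, so $T$ consists of original agents. Since $|T|\ge3$, it contains a guarded agent. She must be wild with two friends in $S$, whence $|S|\le b+2<g$. Thus $T$ is a tree, and it has two nonadjacent leaves at distance less than $g$. One of them is guarded and unhappy, a contradiction.

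So every original agent is paired with an original agent or wants all her original friends. Any blocking pair or exchange cycle of the induced matching therefore blocks $\pi$ as well. ∎

The sparse profiles below have at most $pg$ agents, where $p$ is polynomial in the input size. After guarding, $n\le3pg^2$. If $b=O(n^{1/2-\varepsilon})$, then $b=O(\sqrt p\,g^{1-2\varepsilon})$. We can therefore choose an odd $g\ge\max(9,b+3)$ of polynomial size.

### Proof of Theorem 1(a)

We reduce from 3SAT. As in Ronn [1990] and Peters and Elkind [2015], odd preference cycles supply the instability.

Enumerate the $q$ pairs of complementary literal occurrences, and put $L=(q+1)g$. For each clause, create an oriented cycle of length $3g$ with three equally spaced *forks*, one per literal. From each fork, a directed *wire* $w_1,\dots,w_{2L}$ leads to a *sink* common to the clause. For the $r$-th complementary pair, make the agents at position $2rg+1$ of the two wires friends. Call them *ports*.

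Sinks are indifferent among their friends. Everyone else ranks her successor first, her predecessor last, and any third friend in between. The successor of a fork is the next agent on its cycle. This profile is $g$-sparse.

*Stable ⇒ satisfiable.* In a stable matching, all cycle agents and all $w_t$ with $t\ge2$ are matched, since they are unique first choices. Each cycle is odd, so one of its forks is matched to $w_1$. Call this wire *chosen*. Ports have odd positions, so a chosen wire contains the pairs $w_2w_3,w_4w_5,\dots$, and its ports are matched to their predecessors. If two chosen wires had complementary literals, two ports would block. Hence the chosen literals extend to a satisfying assignment.

*Satisfiable ⇒ stable.* Choose one true literal per clause. On its wire, match the fork to $w_1$, then $w_2w_3$ and so on, and finally $w_{2L}$ to the sink. On the other wires take $w_1w_2,w_3w_4,\dots$. Match the rest of each cycle along the cycle. This matching is perfect. Nobody wants her predecessor, sinks want nobody, and ports on unchosen wires have their first choice. Thus it is stable.

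Give cycle agents height $0$, agent $w_t$ height $t$, and sinks height $2L+1$. Nobody wants an agent of smaller height. In an exchange cycle, a mover on a wire is matched to her predecessor. A chosen fork is not a mover, since nobody wants her partner. So height never decreases along an exchange cycle, and it increases at each mover on a wire. The exchange cycle would thus have to be a clause cycle, but these are odd. Lemma 3 completes the proof. ∎

### Proof of Theorem 1(b)

Deciding $\exists x\,\forall y\,\neg\varphi(x,y)$ for a 3CNF formula $\varphi$ is $\Sigma_2^p$-complete [Stockmeyer, 1976]. We may assume that each literal $x_i$ and $\bar x_i$ occurs exactly once. To arrange this, replace $x_i$ by a new $y$-variable $y'$, and add the clauses $(x_i\vee\bar y'\vee\bar y')$ and $(\bar x_i\vee y'\vee y')$. Let $m$ be the number of clauses.

Stable matchings will encode $x$, and exchange cycles will encode $y$.

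*Gates.* A *gate* is an ordered pair $(h,t)$ of friends, its *head* and its *tail*. We build a digraph on gates, whose arcs we call *links*.

For clause $j$, create *junction gates* $J_j,J_j',J_j''$ from new agents, with links $J_j\to J_j'$ and $J_j''\to J_{j+1}$, where $J_{m+1}=J_1$. Each of the three literal occurrences gets a directed path, its *track*. One track runs from $J_j$ to $J_{j+1}$, and two run from $J_j'$ to $J_j''$. The inner gates of the tracks, in any order, are as follows.

- For every two complementary occurrences of a $y$-variable, create friends $r,r'$. Put the *shared gate* $(r,r')$ on one track and the shared gate $(r',r)$ on the other.
- For every $x$-variable, create a cycle $c_0,\dots,c_{4g-1}$. Agents $c_0,c_1$ are indifferent between their two friends, and every other $c_i$ prefers $c_{i+1}$ to $c_{i-1}$. Put the gate $(c_3,c_2)$ on the track of the positive literal, and $(c_{2g+2},c_{2g+1})$ on that of the negative literal.

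*Links.* A link from a gate with tail $t_0$ to a gate with head $h_{2g+1}$ is a path
$$t_0,\ h_1,t_1,\ h_2,t_2,\ \dots,\ h_{2g},t_{2g},\ h_{2g+1}.$$
Its inner agents are new and prefer their successor to their predecessor. Each link has two more agents $z,z'$, with
$$h_g:\ t_g>z>t_{g-1},\qquad z:\ h_g>z',\qquad z':\ z.$$

Every agent in a gate ranks her friends on outgoing links first and those on incoming links last. Unspecified comparisons are strict and arbitrary. Everyone has at most three friends, and the profile is $g$-sparse.

For an assignment $x$, let $M_x$ contain all pairs $h_it_i$ and $zz'$, all junction and shared gates, and the perfect matching of each variable cycle that includes the gate of the true literal. This is a perfect matching. The following is a complete list of who wants whom:

- tails want the first agents of their outgoing links;
- $t_i$ wants $h_{i+1}$, and $z$ wants $h_g$;
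- a cycle agent other than $c_0,c_1$ who is matched to her predecessor wants her successor.

No two agents want each other, so $M_x$ is stable.

**Lemma 4.** *$M_x$ has an exchange cycle iff $\varphi(x,\cdot)$ is satisfiable. In that case it has one whose matched pairs are all gates or pairs $h_it_i$.*

*Proof.* Given a satisfying assignment, follow the track of one true literal in each clause. This closed walk uses only gates in $M_x$. It repeats no agent, since no two of its literals are complementary. So it is an exchange cycle.

Conversely, an exchange cycle cannot be a variable cycle, because $c_0$ and $c_1$ want nobody. It therefore traverses a link, necessarily forwards, and arrives at the head of a gate. If this gate is in $M_x$, the next mover is its tail, who must enter one of that gate's outgoing links.

Otherwise the gate is $(c_{i+1},c_i)$ for a false literal, and the next movers are $c_{i+2},c_{i+4},\dots$. The two tails on this cycle have indices of opposite parity. Hence no link can be entered before $c_0$ or $c_1$ becomes a mover, which is impossible.

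Thus the exchange cycle follows a closed walk through gates in $M_x$. This walk includes a whole track of each clause, and the $x$-literals of these tracks are true. It cannot use both $(r,r')$ and $(r',r)$, so their $y$-literals are consistent. Hence $\varphi(x,\cdot)$ is satisfiable. ∎

**Lemma 5.** *Every stable matching $M$ contains, for some $x$, all gates and all pairs $h_it_i$ of $M_x$.*

*Proof.* On each link, $h_g$ is matched to $t_g$ or $z$, since otherwise she blocks with $z$. For $1\le i\le2g$, agent $t_i$ is the first choice of $h_i$ and so is matched. Therefore
$$t_ih_{i+1}\notin M\ \Longrightarrow\ h_it_i\in M.\tag{1}$$
Applying (1) for $i=g-1,\dots,1$ shows that no tail is matched into an outgoing link. So every junction or shared gate is in $M$, since otherwise it blocks.

On a variable cycle, each $c_i$ with $i\ge2$ is matched to $c_{i+1}$ or wants her. Hence $c_3,\dots,c_{4g-1},c_0$ are all matched within the cycle. The edges from $c_2$ to $c_0$ thus alternate, and exactly one of the two gates is in $M$. This defines $x$.

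Finally, no head is matched into an incoming link. Applying (1) downwards from $i=2g$ gives all pairs $h_it_i$. ∎

If $\varphi(x,\cdot)$ is unsatisfiable for some $x$, then $M_x$ is a perfect stable matching without exchange cycles. Otherwise every stable matching has an exchange cycle, by Lemmas 4 and 5. Lemma 3 now proves Theorem 1(b). ∎

Without $x$-variables, the profile is strict and there is just one matching $M_x$. If $\varphi$ is unsatisfiable, its extension to the guards is SSNS. If $\varphi$ is satisfiable, no partition is SNS. This proves Remark 1.

## 6 Applications

**Classes covered by the original theorem.** Peters and Elkind apply their conditions to roommate games, coalition lists, hedonic coalition nets, and $\mathcal W$- and $\mathcal{WB}$-preferences with ties. They also apply them to additively separable, fractional, midrange and $r$-approval games ($r\ge3$). For all these classes, SNS-existence is $\Sigma_2^p$-complete and SSNS-existence is coNP-hard.

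**Stable roommates.** With lists of length at most three, SNS-existence is $\Sigma_2^p$-complete with ties and coNP-complete without ties. SSNS-existence is coNP-complete in both cases.

**$\mathcal W$- and $\mathcal{WB}$-preferences without ties.** SNS-existence is coNP-hard by Remark 1. These two entries are blank in the table of Peters and Elkind.

**Social fractional games and median games.** Let each agent give her friends values in $\{10,11,12\}$, and give value $0$ to herself and her enemies. A pair has mean and median at least $5$. A coalition covered by $\{0\text{-}1,1\text{-}1,2\text{-}2\}$ has mean at most $24/5$ and median $0$. So SNS-existence is $\Sigma_2^p$-complete for both classes, which fills two more blank entries.

**Mild congestion.** Fix an integer $k\ge2$, and let $i$ evaluate $S$ by $|S|^{-1/k}\sum_{j\in S\setminus\{i\}}v_i(j)$, with nonnegative values. This class does not realize weak $\{2\text{-}2\}$-toxicity. Give friends values in $\{V,V+1,V+2\}$ for a large constant $V$, and enemies value $0$. The game is then weakly $\{0\text{-}1,1\text{-}1,2\text{-}2^{k+1}\}$-toxic, so all of Theorem 1 applies.

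## 7 Conclusions

We have determined which toxicity conditions cause hardness, how much hardness they cause, and at what exponent they stop doing so. The exponent $1/2$ comes from the cost of guards: a path of length $b$ needs about $b$ guard paths, each of length about $b$.

Two questions remain. We do not know what happens between $b=n^{1/2-\varepsilon}$ and $b=56\lceil\sqrt n\,\rceil$. It would also be useful to have a similar classification that includes the triangle conditions of Peters and Elkind.

## A Proof of Theorem 1(c)

Take the construction for Theorem 1(b) without $x$-variables, guards, or agents $z,z'$. Modify it as follows.

- Make $J_{m+1}$ a new junction, and add a junction $J_0$ with a link to $J_1$.
- Add friends $e,e'$, and make $e$ a friend of the tail of $J_{m+1}$. Agent $e$ is indifferent between her two friends.
- Every $t_i$ on a link, and every tail except that of $J_0$, ties her partner in the link or gate with the friends *ahead* of her. These are her successors on links, or $e$.

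The profile is $g$-sparse and has at most $pg$ agents. As $b=O(n^{1-\varepsilon})$, a polynomial $g\ge\max(9,b+3)$ exists. Let $M$ consist of the gates, the pairs $h_it_i$, and $ee'$. In $M$, everyone except the tail of $J_0$ has a first choice.

**Unsatisfiable ⇒ stable.** Suppose $H$ SSNS-blocks $M$. By Lemma 2, deviators end in pairs. So the tail of $J_0$ deviates and pairs with the friend ahead of her. Whenever a deviator pairs with a friend $v\ne e$ ahead of her, $v$ is worse off. Then $v\notin H$, so $M(v)\in H$, and $M(v)$ must also pair with a friend ahead of her.

This traces a route from $J_0$ to $e$. The route cannot use both $(r,r')$ and $(r',r)$, since its heads are outside $H$ and its tails are in $H$. Hence $\varphi$ is satisfiable.

**Satisfiable ⇒ unstable.** Suppose $\pi$ is SSNS. Each inner agent of a link has her successor as a first choice. Since $\pi$ is SCR-stable,

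$(*)$ if an inner agent of a link is not wild, her successor is not unhappy.

We claim that the last inner agent of every link is paired. Suppose her coalition $S$ is not a pair. If $|S|\ge b+3$, she is unhappy and her predecessor is not wild. Otherwise, walk back along the link for as long as the agents lie in $S$. The last agent reached is unhappy, and her predecessor is an inner agent who is not wild. Both cases contradict $(*)$.

The head of a junction other than $J_0$ is therefore neither wild nor unhappy, so she is paired. In particular, the tail of $J_{m+1}$ is not wild. Hence $J_{m+1}\in\pi$, since otherwise it SCR-blocks. It follows that $e$ is not wild.

Take a route from $J_0$ to $J_{m+1}$ along tracks of true literals. Let $(h,t)$ be its last $M$-pair that is not in $\pi$, or $J_0$ if there is none. The next agent $v$ on the route is paired with $M(v)$. All but at most one of the friends of $t$ are now known to be paired, so $t$ is not wild. Nor is $t$ paired with the first agent $h_1$ of another outgoing link, since then $h_1t_1$ would SCR-block. Hence $t$ wants $v$.

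Let $t$, and the second agent of every later $M$-pair on the route, pair with the friend ahead of her on the route, ending with $e$. These agents and $e$ together SSNS-block $\pi$, a contradiction. ∎

## B Proof of Theorem 2

Use the unguarded construction for Theorem 1(a), breaking the ties at sinks. Replace each edge between ports $u,u'$ by a path
$$u,\ q_1,q_2,q_3,\ r,\ q_3',q_2',q_1',\ u'.$$
Each $q$-agent prefers the friend nearer to $r$, and $r$ ranks her friends in any strict order. Choose a polynomial odd $g\ge\max(9,b+3)$.

Suppose an IR partition has a coalition that is neither a pair nor a singleton. Each member has at least two friends in it, so it contains a cycle and has at least $b+3$ members. Every cycle contains an agent with only two friends, contradicting strict $\{2\text{-}b\}$-toxicity. Thus IR partitions are matchings. There are no triangles, so nobody gains by joining a pair. Both NS and IS therefore mean that no single agent is wanted.

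In such a matching all first choices are matched. As before, each clause has a chosen wire whose ports are matched to their predecessors. Such a port $u$ wants $q_1$, which forces the pair $q_1q_2$ and then $q_3r$. This cannot happen on both sides of $r$, so the chosen literals are consistent.

Conversely, start with the matching built from a satisfying assignment. On each new path one port, say $u$, has her first choice. Add $q_2q_3$, $rq_3'$ and $q_2'q_1'$. Only the agents $q_1$ are single, and nobody wants them. ∎

## C Proof of Theorem 3

The CR-stable partitions are the stable matchings, so CR-existence is in NP.

For SIS, we use the fact that Pareto improvements preserve stability, as in Erdil and Ergin [2017]. Take a stable matching that no stable matching Pareto-dominates. An SIS-deviation would, by Lemma 1, contain an exchange cycle that harms nobody. Rotating along it would give a dominating stable matching. So SIS- and CR-existence coincide.

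For strict profiles, Lemma 1 also shows that SNS and SSNS coincide. It remains to certify that a game has no SSNS matching.

**Candidates.** Compute an SCR-stable matching $M_0$. If there is none, we are done. Let $M$ be SSNS, and let $U$ be the set of agents who strictly prefer $M_0$ to $M$. If $u\in U$, then $M_0(u)$ strictly prefers $M$, since $M$ is SCR-stable. If $v$ strictly prefers $M$, then $M(v)\in U$, since $M_0$ is SCR-stable. A nonempty $U$ would thus give an exchange cycle of $M$. Hence everyone is indifferent between $M$ and $M_0$.

Let $E_0$ be the graph on the agents matched by $M_0$ whose edges are the pairs that both members find exactly as good as $M_0$. Every SSNS matching is a perfect matching of $E_0$. Every perfect matching of $E_0$ is SCR-stable.

**Certificates.** A *plan* is a set of disjoint pairs, together with a set $H$ of their members that meets each pair. All members of $H$ must weakly prefer their pair to $M_0$, and one must do so strictly. The plan *defeats* $M$ if each of its agents outside $H$ has her $M$-partner in $H$. In that case $H$ SSNS-blocks $M$.

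Let $E$ be a spanning subgraph of $E_0$. Call an edge $e$ *doomed* if there is a vertex $v$ with the following property: for each edge $f$ at $v$, either no perfect matching of $E$ contains $e$ and $f$, or a single plan defeats all that do. Given $v$ and the plans, this can be checked by polynomially many perfect matching computations.

No SSNS matching within $E$ uses a doomed edge. So nonexistence is certified by successively deleting doomed edges from $E_0$ until no perfect matching remains. The next lemma shows that such a certificate exists whenever there is no SSNS matching.

**Lemma 6.** *If some perfect matching $M$ of $E$ is SSNS-blocked, then $E$ has a doomed edge.*

*Proof.* We may assume that every edge lies in a perfect matching, since other edges are doomed. Each component of $E$ is then a single edge or has minimum degree at least two.

Fix a deviation and a deviator $u_1$ who gains strictly. Let $v_{t+1}$ be the new partner of $u_t$. She is matched in $M$, because $M$ is SCR-stable. Stop if $v_{t+1}$ is a deviator or $M(v_{t+1})=u_1$. Otherwise continue with the deviator $u_{t+1}=M(v_{t+1})$. No agent repeats, and the pairs $u_tv_{t+1}$ with their deviators form a plan that defeats $M$.

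Let $e$ be the edge of $M$ at $u_1$, or any edge of $M$ if $u_1$ is single. Let $Q$ be the component of $u_1$ if this is a 4-cycle, and let $Q$ be empty otherwise. Every perfect matching containing $e$ agrees with $M$ on $Q$ and on single-edge components. If all non-deviators of the plan lie in these components, then $e$ is doomed.

Otherwise let $v=v_{t+1}$ be the first non-deviator in another component $C$. Suppose $v,r,r'$ is a path in $C$ that avoids $u_1$. Then
$$u_1v_2,\ \dots,\ u_tv_{t+1},\ rr'\qquad\text{with}\qquad H=\{u_1,\dots,u_t,r,r'\}$$
is a plan. It defeats every perfect matching that contains $vr$ and agrees with $M$ on $Q$.

If $u_1\notin C$, every edge at $v$ extends to such a path, so $e$ is doomed.

If $u_1\in C$, then $Q$ is empty, and one such path shows that $vr$ is doomed. Suppose there is none. Then every neighbor $r\ne u_1$ of $v$ has neighborhood $\{v,u_1\}$. At least one such $r$ exists, so $vu_1$ lies in no perfect matching and is not an edge. Hence there are two such neighbors, and every perfect matching matches them to $v$ and $u_1$. So $C$ is a 4-cycle, a contradiction. ∎

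## D Proof of Theorem 4

In each case we modify the roommate game so that it violates only the missing conditions. The game is encoded by its profile.

For a family $\mathcal F$ of disjoint coalitions of size at least three, let $R[\mathcal F]$ be the roommate game with each $F\in\mathcal F$ made the unique favorite of its members. These are top coalitions in the sense of Banerjee et al. [2001]. They belong to every CR-stable partition, and no deviation from an IR partition containing them changes them. So, for each group concept, the stable partitions of $R[\mathcal F]$ consist of $\mathcal F$ and a stable partition of the roommate game on the other agents.

### Part (a)

*No $\{0\text{-}1\}$ condition.* Make all coalitions of two enemies tied favorites of their members. For $n\ge8$, the complement of $\Gamma$ has minimum degree at least $n/2$, so it is Hamiltonian by Dirac's theorem. Thus all but at most one agent can receive a favorite. This partition is SNS, and it is SSNS if $n$ is even. If $n$ is odd, every IR partition has a single agent, who SCR-blocks with any enemy.

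*No $\{1\text{-}1\}$ condition.* Use $R[\mathcal F]$ for a maximal family of disjoint connected triples. The remaining components have at most two agents, so an SSNS partition exists.

*No $\{2\text{-}b\}$ condition.* Use $R[\mathcal F]$ for a maximal family of disjoint induced cycles. A forest remains. It has a stable matching, as every bipartite instance does [Gale and Shapley, 1962], and this is SNS by Lemma 1. For SSNS, the forest $E_0$ of Appendix C has only the perfect matching $M_0$. If $M_0$ is blocked, the proof of Lemma 6 gives a defeating plan that follows a path. There are polynomially many such plans to test.

### Part (b)

*No strict $\{0\text{-}1\}$ condition.* Make each coalition of two enemies as good as being alone. If $n$ is even, every partition into sets of size two is NS.

If $n$ is odd, an IS partition has a single agent $i$ whom nobody wants. So there are at most three disjoint pairs, avoiding $i$, that give each friend of $i$ a partner at least as good as $i$. Conversely, given $i$ and such pairs, splitting the other agents into sets of size two gives an NS partition. This condition can be tested in polynomial time.

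*No strict $\{1\text{-}1\}$ condition.* Make each induced three-vertex path a favorite of its center. In all other cases, make a connected triple as good as being alone. Take a partition into connected sets of size at most three with the fewest singletons. Every friend of a single agent is the center of an induced path in the partition, since otherwise we could reduce the number of singletons. So nobody gains by joining a singleton. Nobody gains by joining a pair or triple either, so the partition is NS.

*No strict $\{2\text{-}b\}$ condition.* Make each induced odd cycle as good as being alone. Call a partition into singletons, pairs and induced odd cycles *optimal* if it has the fewest singletons. Such a partition is NS if no single agent is wanted.

Some maximum fractional matching is supported on disjoint edges of weight $1$ and odd cycles of weight $1/2$ [Balinski, 1965]. An odd cycle with a chord splits into a shorter odd cycle and pairs. Hence optimal partitions give maximum fractional matchings. Fix a minimum fractional vertex cover $\lambda$. By complementary slackness, $\lambda_i=0$ whenever $i$ is single in an optimal partition.

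Suppose $j$ wants such an $i$. Then $\lambda_j>0$, and by optimality $j$ is in a pair. Moving $j$ to $i$ gives another optimal partition, so the abandoned agent has $\lambda$-value $0$. Thus agents with positive $\lambda$-value never lose under these moves, and one of them gains each time. The process ends in an NS partition. ∎

## E Proof of Theorem 5

We give a polynomial-time algorithm that maps a profile to a suitable game and also decides whether this game has an $\alpha$-stable partition. Its outputs, encoded by their profiles, form the required class. Put $s=\lceil\sqrt n\,\rceil$.

### Cutting the graph

Choose a maximal family $\mathcal F$ of disjoint induced cycles of length at most $50s$. The remaining graph $\Gamma'$ has girth greater than $50s$. Let $K$ be its 2-core, obtained by repeatedly deleting vertices of degree at most one. The *hanging tree* of $v\in K$ is its component in $\Gamma'-E(K)$. Call $v$ *light* if it has degree two in $K$ and its hanging tree has at most $s$ vertices. Call it *heavy* otherwise.

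A *gap* is a path of four light vertices in $K$. Fix a maximal family of gaps that are pairwise disjoint and nonadjacent. Deleting their middle edges splits $K$ into *clusters*.

**Lemma 7.** *Every cluster is a tree with at most $47s$ vertices.*

*Proof.* By maximality, there are at most five consecutive light vertices outside the gaps. So a path of light vertices within a cluster has at most nine vertices.

Let $Z$ be a subtree of a cluster with $|Z|\le48s$. Suppose $t$ of its vertices have degree three in $K$. By the girth bound $Z$ is induced, so $t+2$ edges of $K$ leave it. Extend each to a non-backtracking walk of $s$ edges in $K$. Again by the girth bound, these walks visit $(t+2)s$ distinct vertices outside $Z$. Hence $t\le n/s\le s$.

At most $s$ vertices have hanging trees larger than $s$. So $Z$ has at most $2s$ heavy vertices, and deleting them leaves at most $4s+1$ light paths. Thus $|Z|\le2s+9(4s+1)\le47s$. It follows that clusters have at most $47s$ vertices, and so they are trees. ∎

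Call a path $x,y,z,w$ *uphill* if $x\ge_y z$ and $y\ge_z w$, with at least one inequality strict. A path and its reverse cannot both be uphill. Orient each gap $x,y,z,w$ so that it is not uphill. We call it an *exit* of the cluster containing $x$ and $y$, with *terminal* $x$.

Given a matching $\sigma$, an edge of an oriented gap is *open* if it is not in $\sigma$ and its second vertex does not want its first.

**Lemma 8.** *If neither $yz$ nor $zw$ blocks $\sigma$, then the gap $x,y,z,w$ has an open edge.*

*Proof.* Otherwise $x\ge_y\sigma(y)\ge_y z$ and $y\ge_z\sigma(z)\ge_z w$. The first chain starts strictly unless $xy\in\sigma$, and the second starts strictly unless $yz\in\sigma$. So the gap is uphill, a contradiction. ∎

Consider a cluster with at least two exits. Its terminals are exactly the leaves of the minimal subtree connecting them. We cover them by disjoint subtrees, called *seeds*, each the minimal subtree connecting two or three terminals. To do so, while at least four terminals remain, take a path between two of them that contains only one branch vertex of the current subtree. Degrees are at most three, so the subtree connecting the other terminals avoids this path.

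Each seed has at least three vertices, and its only gap vertices are its terminals. Delete the non-terminal vertices of all seeds from $\Gamma'$ to obtain $\Gamma''$.

**Lemma 9.** *Each component of $\Gamma''$ has at most one cycle. If it has one, then only its seed vertices have neighbors in $\Gamma'$ outside the component.*

*Proof.* The deletion splits the clusters into trees, which we call *pieces*. Each piece has at most one exit. A piece with an exit is either a whole cluster without seeds, or consists of the vertices $x,y$ of a gap whose terminal lies in a seed.

A component with $k$ pieces thus contains at most $k$ middle edges. So it has at most one cycle. If it has a cycle, then all its pieces have exits, which gives the second claim. ∎

### Choosing the game

On each tree component of $\Gamma''$, compute a stable matching. On each other component, search for a matching such that

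1. every blocking pair within the component contains a seed vertex; and
2. if $\alpha\ne\mathrm{CR}$, the unique cycle is not an exchange cycle whose rotation is an $\alpha$-deviation.

Condition 1 constrains the partners of adjacent vertices, and condition 2 excludes at most the two perfect matchings of the cycle. Dynamic programming over the attached trees and around the cycle therefore performs the search in polynomial time.

By Lemma 9, an $\alpha$-stable matching of the roommate game on $\Gamma'$ would restrict to a solution. So if any search fails, we output $R[\mathcal F]$, which has no $\alpha$-stable partition.

Otherwise let $\sigma$ be the union of the matchings found. Enlarge each seed as follows. For each of its terminals, choose an open edge of the gap by Lemma 8. Add the gap vertices from the terminal up to the first vertex of that edge, together with their hanging trees. The resulting sets $S$ are disjoint and connected, and
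$$3\le|S|\le47s+9s=56s.$$
No pair of $\sigma$ has exactly one member in such a set.

Modify $R[\mathcal F]$ by making each $S$ the unique favorite of those members who have at least two friends in $S$. For the other members, its *leaves*, make $S$ as good as being alone. Output this game. Both possible outputs are consistent on pairs and satisfy the toxicity conditions of the theorem.

### Stability

Let $\pi$ consist of $\mathcal F$, the sets $S$, and $\sigma$ on the remaining *ordinary* agents. It is IR, and every agent who is neither ordinary nor a leaf has her favorite.

Nobody wants a leaf. Indeed, each friend of a leaf either has her favorite, or is the ordinary second vertex of a chosen open edge starting at that leaf. By the choice of $\sigma$, no two ordinary agents want each other. So no pair blocks $\pi$, and in particular no single agent is wanted. All acceptable coalitions of size at least three are already in $\pi$. Hence $\pi$ is CR-stable.

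Finally, let $\alpha\in\{\mathrm{SIS},\mathrm{SNS}\}$ and suppose $H$ $\alpha$-blocks $\pi$. Each $u\in H$ ends in a pair with an agent $v_u$ whom she wants. Then $v_u\notin H$, and $v_u$ is not single in $\pi$. By reachability, the $|H|$ sets $\pi(v_u)\setminus\{v_u\}$ are disjoint nonempty subsets of $H$. Each therefore has one element, so each $\pi(v_u)$ is a pair of $\sigma$.

The map $u\mapsto\sigma(v_u)$ thus permutes $H$. Any of its cycles gives an exchange cycle in $\Gamma''$ whose rotation is an $\alpha$-deviation, contradicting condition 2. So $\pi$ is $\alpha$-stable. ∎
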